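# Collapse of a quenched Bose condensate below the static stability limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped ideal gas condensate that is suddenly made attractive is studied with the Gross Pitaevskii equation in a spherical trap. It is proved to collapse in finite time for every interaction strength $k\ge0.56$, although a stable ground state is shown to exist up to at least $k=0.565$. This destabilization by the initial state was previously known from simulations and variational models. For $k\le0.52$ collapse is excluded for all times and for every monotonic ramp of the interaction, which improves the previous bound of $0.5$.

PACS numbers: 03.75.Kk, 05.45.-a

Feshbach resonances allow a condensate to be prepared without interactions and then made attractive [1]. In a spherical trap the Gross Pitaevskii equation (GPE) has a stable ground state up to the numerically determined interaction strength $k\approx0.575$ [2]. Köhler [3] pointed out that the ideal gas state is more fragile. His simulations, like those of Ref. [4], show a collapse at $k\approx0.53$. With Pitaevskii's energy estimate [5] he excluded a collapse at $k=0.5$, but this estimate does not decide the case $k=0.52$.

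A simulation can establish neither a singularity nor stability for all times. Indeed, a collapse may be delayed by many oscillations [6,7]. Among the analytical criteria [5,8–10], the sharpest one known to us for this problem is Lushnikov's [9]. Applied to the ideal gas state it gives a collapse for

$$k>\tfrac34\sqrt{2\pi}\,\max_{0<u<1}\frac{u(1-u^2)^2}{1-u^3}\approx0.606 .$$

This lies above the static limit, so it does not establish the effect reported in Ref. [3]. Here we prove that effect and also settle the case $k=0.52$. The proofs use neither a numerical solution of the GPE nor the value $0.575$.

In harmonic oscillator units the GPE reads

$$i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12r^2\psi-4\pi k|\psi|^2\psi, \tag{1}$$

with $\int|\psi|^2=1$ and $k=N|a_0|/a_{\rm ho}$. Here $N$ is the atom number, $a_0<0$ the scattering length and $a_{\rm ho}$ the oscillator length. The conserved energy is $E=T+V-2\pi kX^2$, where

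$$T=\tfrac12\int|\nabla\psi|^2,\qquad V=\tfrac12\langle r^2\rangle,\qquad X^2=\int|\psi|^4 .$$

Every initial state with finite $T+V$ has a unique solution. Either it exists for all times, or $T$ diverges at a finite time [11], which is what we call collapse. The ideal gas state $\pi^{-3/4}e^{-r^2/2}$ has $X_{\rm in}=(2\pi)^{-3/4}$ and $E_{\rm in}=3/2-k/\sqrt{2\pi}$.

We begin with stability. Pitaevskii's estimate bounds the trap energy and the mean field energy separately, and no state saturates both bounds. We use instead the single inequality

$$2(T+V-\mu)\ge SX, \tag{2}$$

for the two pairs $(\mu,S)$ in Table I.

**Table I.** Data for Eq. (2). The coefficients of $Q(s)$ are listed in increasing powers and rounded down.

| | Case I | Case II |
|---|---|---|
| $\mu$ | $-0.29$ | $0.29$ |
| $a,\ b,\ d$ | $4,\ 0.85,\ 0.13$ | $2.5,\ 0.58,\ 0.22$ |
| $A(0)$ | $26.8$ | $16.39$ |
| $Q_0,Q_1,Q_2$ | $-0.051,\ 0.522,\ 2.548$ | $-0.010,\ 0.272,\ 0.959$ |
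| $Q_3,Q_4,Q_5$ | $-5.799,\ 1.984,\ 1.884$ | $-1.549,\ 0.394,\ 0.277$ |
| $c$ | $26.797$ | $16.389$ |
| $m_1$ | $0.3443205$ | $0.4376451$ |
| lower bound on $W$ | $0.11526$ | $0.21943$ |
| $S^2$ | $82.76$ | $58.93$ |

To prove Eq. (2), put $s=r^2$, $G=1+as$, $H=1+bs$ and $\varphi=e^{-s/2}H^{d/b}/G$. Differentiation gives

$$R(s)\equiv\varphi^{-3}(-\Delta+r^2-2\mu)\varphi=e^sH^{-2-2d/b}A(s),$$

$$A=H^2[8a-(2a-4)G-(1+2\mu)G^2]+dH[(2+4s)G^2-8G]+4d(b-d)sG^2 .$$

Thus $R'=e^sH^{-3-2d/b}Q$, with the quintic $Q=(A+A')H-2(b+d)A$.

Since $s^3\ge1.6s^2-0.64s$, the cubic $Q_2+Q_3s+Q_4s^2+Q_5s^3$ is bounded below by a quadratic with negative discriminant, and is positive. Hence $Q\ge Q_0+Q_1s$. This lower bound is negative only for $s<0.1$, where $e^s\le H^3$. Therefore

$$R(s)\ge A(0)-\frac{Q_0^2}{2Q_1}\ge c\qquad(s\ge0). \tag{3}$$

Next we use the sharp Sobolev inequality under a curvature dimension condition [12], in the case ${\rm CD}(3c/2,4)$. It states the following. If $h>0$ satisfies $h''+\frac c2h\le0$ on an interval, and $dm\propto h^3d\ell$ is a probability measure, then every Lipschitz function $u$ obeys

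$$\int|u'|^2dm+c\int u^2dm\ge c\Big(\int u^4dm\Big)^{1/2}. \tag{4}$$

Choose $d\ell=\varphi\,dr$ and $h=r^{2/3}\varphi$. Then $dm=\varphi^4d{\bf r}/W$ with $W=\int\varphi^4$. In terms of $\Gamma=-d\ln\varphi/ds=\frac12+a/G-d/H$,

$$-\frac{\varphi^2}{h}\frac{d^2h}{d\ell^2}=\frac2{9s}+\frac{10}3\Gamma+4s\Gamma'\ge\frac{4a}{G^2}-\frac{2a}{3G}+\frac{10}3\Big(\frac12-d\Big)\ge\frac c{2G^2}.$$

The last step is again a negative discriminant, now in the variable $1/G$. As $\varphi\le1/G$, the hypothesis of Eq. (4) holds.

Symmetric rearrangement preserves the norm and $X$, and does not increase $T$ or $V$. By density it therefore suffices to take $\psi=\varphi u$ real, radial, smooth and of compact support. Integration by parts and Eqs. (3) and (4) give

$$2(T+V-\mu)=W\int\big(|du/d\ell|^2+Ru^2\big)dm\ge c\sqrt W\,X .$$

It remains to bound $W$. We truncate the binomial expansion of $H^{4d/b}$ after $s^4$ in case I and after $s^3$ in case II. Both remainders are positive. What is left is a combination of the integrals $m_n=(2/\pi)^{3/2}\int e^{-2s}G^{-n}d{\bf r}$. With $\theta=2/a$, these are determined by $m_0=1$ and

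$$m_1=2\theta\big(1-\sqrt{\pi\theta}\,e^\theta\,{\rm erfc}\sqrt\theta\big),\qquad 2n\,m_{n+1}=2\theta(m_{n-1}-m_n)+(2n-3)m_n .$$

This yields the bounds on $W$ in Table I. They imply $c^2W>S^2$, which proves Eq. (2).

Equation (2) provides an energy barrier:

$$E\ge\mu+\frac{S^2}{32\pi k}\qquad\text{whenever}\qquad X=X_1\equiv\frac S{8\pi k}. \tag{5}$$

For $k=0.52$, case I gives a barrier above $1.2931$ at $X_1\approx0.696$. The ideal gas state has $E_{\rm in}<1.2926$ and $X_{\rm in}<X_1$. Since $X(t)$ is continuous, it never reaches $X_1$. Hence $T$ stays bounded and there is no collapse.

The same barrier controls weaker interactions and ramps. Let $k(t)$ be nondecreasing and piecewise smooth, with $0<k(t)\le0.52$ for $t>0$. Put $B=2\pi(X^2-X_{\rm in}^2)$ and $F=T+V-\frac32-k(t)B$. Then $F(0)=0$ and $\dot F=-\dot kB$, so $F/k\to0$ as $t\to0$. Because $T+V\ge\frac32$,

$$\frac d{dt}\frac Fk=-\frac{\dot k}{k^2}\Big(T+V-\frac32\Big)\le0 .$$

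It follows that $0\le T+V-\frac32\le k(t)B\le0.52\,B$. The energy of $\psi(t)$, evaluated with $k=0.52$, thus stays below $1.2926$, and again $X<X_1$.

For $k=0.565$, case II gives a barrier above $1.182$ at $X_1^2\approx0.292$. The normalized state proportional to $e^{-0.64r^2}+e^{-2.24r^2}$ has $T+V<1.7899$ and $0.1715<X^2<0.1716$. It lies inside the barrier, with $E<1.1811$. Lowering $k$ at fixed $X_1$ only widens this energy gap.

For each $k\le0.565$ the minimum of $E$ over normalized states with $X\le X_1$ is attained, because the energy space embeds compactly in $L^2\cap L^4$. By the energy gap, every minimizer has $X<X_1$ and is therefore a stationary state. The set of these ground states is orbitally stable by the standard compactness argument [13].

We now turn to collapse. We show that for $k\ge0.56$ every initial state, radial or not, collapses if

$$E\le0.7958+0.2363\,\Big\langle r^2+\tfrac54\ln\big(1+\tfrac25r^2\big)\Big\rangle_{t=0}. \tag{6}$$

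Lushnikov's argument follows $\langle r^2\rangle$ and is saturated by Gaussians, so it misses the change of shape during the contraction. We capture this change with a nonquadratic virial weight in a contracting frame. Such weights [14] and frames [15] are standard separately. Testing the dynamics against a prescribed weight that makes the remainder concave in the density is in the spirit of Ref. [16].

Define a scale factor $x(\tau)$ by

$$x''=x^{-3}-\alpha x+\beta x^2,\qquad x(0)=1,\quad x'(0)=0 .$$

The constants $\alpha,\beta,\varepsilon$ are fixed by requiring that the first integral

$$x'^2=\varepsilon-x^{-2}-\alpha x^2+\tfrac23\beta x^3 \tag{7}$$

have a zero at $x=1$ and a double zero at $x_*=1/0.54$. These three linear conditions give $\alpha\approx1.0824708$, $\beta\approx0.5386177$ and $\varepsilon\approx1.7233923$. The right side of Eq. (7) factors as

$$x^{-2}(x-1)(1-0.54x)^2(1+2.08x+1.2314\ldots x^2),$$

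so $x$ increases to $x_*$ as $\tau\to\infty$. We also put $\xi=\beta x$, $\nu=x'x^{-7/5}$ and

$$\lambda\equiv-\nu''/\nu=10.56\,x^{-4}-3.36\,\varepsilon x^{-2}+0.16\,\alpha-0.04\,\beta x. \tag{8}$$

As $\tau\to\infty$, both $\nu$ and $\nu'$ tend to zero, and $\nu'/\nu$ has a negative limit.

Suppose that $\psi$ exists for all $t\ge0$. The exact substitution

$$\psi({\bf r},t)=x^{3/2}e^{-ixx'r^2/2}\phi({\bf y},\tau),\qquad {\bf y}=x{\bf r},\quad dt=d\tau/x^2,$$

turns Eq. (1) into

$$i\partial_\tau\phi=-\tfrac12\Delta\phi+\tfrac12(\alpha-\xi)y^2\phi-4\pi kx|\phi|^2\phi .$$

From now on averages refer to $|\phi|^2$. With $I=\langle y^2\rangle$, energy conservation becomes

$${\cal E}\equiv\tfrac12\int|\nabla\phi|^2-2\pi kx\int|\phi|^4=\frac E{x^2}+\frac{x'}{2x}I'-\frac12\Big(\frac{x'^2}{x^2}+\frac1{x^4}\Big)I .$$

Our weight is

$$w=y^2-\tfrac54\ln(z/0.6),\qquad z=(1+\tfrac25y^2)^{-1}.$$

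It satisfies $\nabla w=(2+z){\bf y}$ and $\Delta w=6+D$, where $D=z(1+2z)$. Its Hessian has the radial eigenvalue $3-M$, where $M=(1-z)(1+2z)$, and the tangential eigenvalue $2+z\le3$. The virial identity for $Y=\langle w\rangle$ is

$$Y''=\int\partial_i\partial_jw\,\partial_i\bar\phi\,\partial_j\phi-\tfrac14\langle\Delta^2w\rangle-(\alpha-\xi)\langle{\bf y}\cdot\nabla w\rangle-2\pi kx\int\Delta w\,|\phi|^4 .$$

It holds for finite energy solutions, since the derivatives of $w$ of order two and higher are bounded.

Consider

$$J=\nu Y'-\nu'Y-3\nu\,(x'/x)\,I .$$

Differentiating and eliminating $I'$ in favor of $\cal E$ gives

$$\frac{J'}\nu=Y''-6{\cal E}+\frac{6E}{x^2}+\lambda Y-\Big(6\frac{x''}x-\frac{21}5\frac{x'^2}{x^2}+\frac3{x^4}\Big)I .$$

By Eqs. (7) and (8) the last bracket equals $\frac54\lambda-2\alpha+\frac{13}4\xi$. We insert the virial identity, drop the nonpositive tangential term and use $k\ge0.56$. The result is

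$$J'\le\nu\,[\,6Ex^{-2}+L(\xi,\lambda)\,], \tag{9}$$

where, with $\kappa=2\pi\cdot0.56/\beta$,

$$L=-\int M|\partial_y\phi|^2+\langle U\rangle-\kappa\xi\int D|\phi|^4,$$

$$U=4.8z^4-1.6z^3-0.2z^2-\tfrac52(\alpha-\xi)(1-z)-\tfrac58(\lambda+5\xi)\frac{1-z}z-\tfrac54\lambda\ln\frac z{0.6}.$$

For fixed $\phi$, $L$ is affine in $(\xi,\lambda)$. The curve $\lambda(\xi)$ given by Eq. (8) is convex and decreasing. It runs from $(0.5386,4.921)$ to $(0.9974,-0.657)$, and its initial slope exceeds $-57$. It therefore lies in the triangle with the vertices $(\xi_j,\lambda_j)$ of Table II, whose left edge has slope $-57.12$. So it suffices to bound $L$ at these three points. We claim that

$$L(\xi_j,\lambda_j)\le\sigma_j\qquad\text{for every normalized }\phi. \tag{10}$$

**Table II.** Data for Eq. (10). Polynomials are listed by their coefficients in increasing powers of $v=z-0.6$. The polynomials $\eta$ and $\delta$ are determined by Eq. (11) and shown rounded. All other entries are exact.

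| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $\xi_j,\lambda_j$ | 0.535, 5.04 | 0.635, −0.672 | 1, −0.672 |
| $g$ | 0.377, −0.737, 0.393, −0.64 | 0.41, −0.65, −0.23, −0.33 | 0.407, −0.97, −0.22, −0.5 |
| $p$ | 0.372, 1.835, 2.241 | 0.415, 2.44, 3.416 | 0.72, 3.34, 3.703 |
| $\gamma$ | −5.446 | −3.068 | −4.049 |
| $\eta$ | 5.365, −9.151, −5.496, −2.048 | 2.844, 3.625, −1.966, −0.545 | 1.841, −1.323, −5.229, −1.250 |
| $10^3\delta$ | 1.39, 0.44, −0.52, −0.04 | 0.90, 0.09, 0.68, −1.04 | 1.20, 0.19, −1.32, 0.34 |
| $\sigma_j$ | −4.9602 | −2.4183 | −3.1591 |

To prove Eq. (10), take the vector field ${\bf Z}=(1+2z)g\,{\bf y}$. Completing a square and integrating by parts gives

$$-\int M|\partial_y\phi|^2\le\big\langle Z^2/M-\nabla\cdot{\bf Z}\big\rangle=\langle K/z\rangle,$$

$$K=\tfrac52(1+2z)g^2-z(3+2z+4z^2)g+2z^2M\,\frac{dg}{dz}.$$

For the logarithm in $U$, put $u=v/0.6$. Taylor's theorem, applied to $(1+u)\ln(1+u)$ and to $\ln(1+u)$, gives

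$$(1+u)\ln(1+u)=u+\frac{u^2}2-\frac{u^3}6+\frac{u^4}{12}-\frac{u^5}{20}+\vartheta u^6,\qquad0\le\vartheta\le\tfrac15 .$$

Setting $\vartheta=0$ for $j=1$ and $\vartheta=\frac15$ for $j=2,3$ replaces $U$ by a function $\bar U\ge U$ for which $z\bar U$ is a polynomial. Polynomial division then yields

$$\gamma z+z^2Dp-z\bar U-K=\big(v^2-\tfrac1{40}\big)^2\eta(v)+\delta(v). \tag{11}$$

On $-0.6\le v\le0.4$ each $\eta$ is concave and positive at both endpoints. Each $\delta$ satisfies $\delta_0>\sum_{n\ge1}0.6^n|\delta_n|$. The right side of Eq. (11) is thus positive, so $U+K/z\le\gamma+zDp$. Maximizing pointwise over $|\phi|^2$ gives

$$L\le\gamma+\int D\big(zp|\phi|^2-\kappa\xi|\phi|^4\big)\le\gamma+\frac1{4\kappa\xi}\int z^2Dp^2\,d{\bf y}.$$

The last integral follows from $\int z^nd{\bf y}=2\pi(\frac52)^{3/2}\,{\rm B}(\frac32,n-\frac32)$, where B is Euler's beta function. One finds

$$L\le\gamma+\frac{1.49301}\xi\Big[\tfrac12\big(p_0-\tfrac3{80}p_1+\tfrac3{50}p_2\big)^2+\tfrac{15}{512}\big(p_1-\tfrac2{15}p_2\big)^2+\tfrac7{3840}p_2^2\Big].$$

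For $j=1,2,3$ the second term is less than $0.4858$, $0.6497$ and $0.8899$, respectively. This proves Eq. (10).

We can now integrate Eq. (9) over $0<\tau<\infty$. Using $\nu\,d\tau=x^{-7/5}dx$ and $\nu\lambda=-\nu''$,

$$\int\nu\,d\tau\approx0.5461217,\qquad\int\nu\xi\,d\tau\approx0.4015550,$$

$$\int\nu\lambda\,d\tau=\nu'(0)\approx0.4561469,\qquad6\int\nu x^{-2}d\tau\approx1.930249 .$$

The first three numbers fix the integrals of $\nu$ times the barycentric coordinates of $(\xi,\lambda)$ in the triangle. These are $\Theta_j\approx0.144107,\ 0.212484,\ 0.189530$, and $\sum_j\Theta_j\sigma_j<-1.82739$. Since $J(0)=-\nu'(0)Y(0)$,

$$\limsup_{\tau\to\infty}J<6E\int\nu x^{-2}d\tau-\nu'(0)Y(0)-1.82739 .$$

Here $Y(0)$ equals the average in Eq. (6) plus $\frac54\ln0.6$. Condition (6) therefore makes the right side negative.

To reach a contradiction, note that $Y+1\ge I\ge0$. For large $\tau$ we have $\nu'+3\nu x'/x<0$, and hence

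$$\nu Y'=J-\nu'+\nu'(Y+1)+3\nu(x'/x)I\le J-\nu' .$$

The right side is eventually below a negative constant, while $\nu\to0^+$. Thus $Y\to-\infty$, which is impossible. This proves the criterion (6).

It remains to check Eq. (6) for the ideal gas state. The function $s^{-1}\ln(1+\frac25s)$ has a positive fourth derivative. The two point Gauss rule for the measure $s|\psi|^2d{\bf r}$ is therefore a lower bound on its integral. The nodes are $\frac72\mp\sqrt{7/2}$ and the weights are $\frac34(1\pm\sqrt{2/7})$. This gives $\langle\ln(1+\frac25r^2)\rangle>0.429$. With $\langle r^2\rangle=\frac32$, the right side of Eq. (6) exceeds $1.2769$, whereas $E_{\rm in}<1.2766$ for every $k\ge0.56$.

The ideal gas state thus collapses for all $k\ge0.56$ and never collapses for $k\le0.52$. The infimum $k_{\rm cr}$ of the interaction strengths at which it collapses satisfies

$$0.52\le k_{\rm cr}\le0.56 . \tag{12}$$

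Throughout $0.56\le k\le0.565$ it collapses although a stable ground state with the same atom number exists. The dynamical threshold therefore lies strictly below the static one.

In the experiment of Ref. [1] the magnetic field was ramped rather than switched, a case not covered by the bound of Ref. [3]. Our lower bound holds for every monotonic ramp. In a spherical trap, no such ramp from the ideal gas state can lower the threshold to the originally reported central value of about $0.46$. The experimental trap was anisotropic, so Eq. (12) does not apply to it directly, and the measured value was later revised to about $0.55$ [17].

The interval $0.52<k<0.56$, which contains the simulated threshold of about $0.53$, remains undecided analytically. The collapse proof concerns an abrupt switch. The criteria (5) and (6), however, hold for general wave functions and can be applied directly to other preparations of the condensate.

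**References**

[1] J. L. Roberts et al., Phys. Rev. Lett. **86**, 4211 (2001).

[2] P. A. Ruprecht, M. J. Holland, K. Burnett, and M. Edwards, Phys. Rev. A **51**, 4704 (1995).

[3] T. Köhler, arXiv:cond-mat/0110597.

[4] A. Eleftheriou and K. Huang, Phys. Rev. A **61**, 043601 (2000).

[5] L. P. Pitaevskii, Phys. Lett. A **221**, 14 (1996).

[6] A. F. Biasi, J. Mas, and A. Paredes, arXiv:1610.04866.

[7] J. Golde et al., arXiv:1706.07096.

[8] L. Bergé, T. J. Alexander, and Yu. S. Kivshar, Phys. Rev. A **62**, 023607 (2000).

[9] P. M. Lushnikov, JETP Lett. **62**, 461 (1995); Phys. Rev. A **66**, 051601(R) (2002).

[10] For the untrapped equation, see J. Holmer, R. Platte, and S. Roudenko, Nonlinearity **23**, 977 (2010); T. Duyckaerts and S. Roudenko, Commun. Math. Phys. **334**, 1573 (2015).

[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Sec. 9.2.

[12] F. Cavalletti and A. Mondino, Geom. Topol. **21**, 603 (2017), arXiv:1505.02061, Sec. 1.4. See also D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

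[13] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[14] T. Ogawa and Y. Tsutsumi, J. Differential Equations **92**, 317 (1991).

[15] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[16] Y. Brenier, Commun. Math. Phys. **364**, 579 (2018).

[17] N. R. Claussen et al., Phys. Rev. A **67**, 060701(R) (2003).
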